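# Families of projective manifolds isomorphic at all algebraic points and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two smooth projective families of rational fivefolds over a Zariski open subset of the line, defined over $\mathbb Q$, whose fibres over a complex number $t$ are biholomorphic exactly when $t$ is algebraic. As a consequence, the principle "pointwise isomorphic implies generically isomorphic" holds over an algebraically closed field of characteristic zero if and only if the field has infinite transcendence degree. We also construct two holomorphic families over a disc which are isomorphic to every finite order at every point, but are not locally equivalent at the origin. No fibre in these examples has a non-zero holomorphic vector field. The proofs rest on a realization theorem for recursively enumerable groups of Möbius transformations.

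## Introduction

Let $\mathcal X\to U$ and $\mathcal X'\to U$ be two families of compact complex manifolds, with fibres $X_t$ and $X'_t$. We use the terminology of Meersseman [Me]. The families are *pointwise isomorphic* if $X_t\simeq X'_t$ for all $t$. They are *locally isomorphic* at $0\in U$ if they are isomorphic over a neighbourhood of $0$. They are *locally equivalent* at $0$ if this holds after a change of parameter fixing $0$. The general problem is to know how far the fibres determine the family.

By the theorem of Fischer and Grauert [FG], a family that is pointwise isomorphic to a product is locally a product. Families of Hopf surfaces show that this does not extend to arbitrary pairs [KS], [We]. Wehler [We] proved positive results for tori and for negatively curved manifolds, and asked whether it suffices that $h^0(t)=\dim H^0(X_t,\Theta_t)$ be constant. Meersseman related this condition to a foliation of the Kuranishi space and proposed it as a criterion [Me, Theorem 3]. Kirschner [Ki] then found counterexamples among K3 surfaces. Li [Li] has positive results for projective non-uniruled fibres.

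Two principles survive these counterexamples. The first is that pointwise isomorphic algebraic families over $\mathbb C$ become isomorphic after a dominant étale base change. The proof uses a fibre over a transcendental point. For this reason the generic equivalence theorem of Kraft and Russell for affine morphisms [KR] and the algebraic Fischer–Grauert theorem of Poczobut [Po] assume that the ground field has infinite transcendence degree. Yet algebraic points often suffice for such purposes. For instance, some algebraic fibre always has the generic Picard number [An], [MP].

**Question 1.** If two families defined over $\overline{\mathbb Q}$ have isomorphic fibres at all algebraic points, are they generically isomorphic?

The second principle is infinitesimal. When $h^0=0$ the Kuranishi family is universal, so a *compatible* sequence of isomorphisms over the infinitesimal neighbourhoods of $0$ gives a local isomorphism.

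**Question 2.** If two pointwise isomorphic families with $h^0=0$ are isomorphic over every infinitesimal neighbourhood of $0$, are they locally isomorphic at $0$?

Both answers are negative.

**Theorem 3.** *Let $n\geq1$. There are a non-empty Zariski open set $U\subset\mathbb A^n_{\mathbb Q}$ and two smooth projective families $\mathcal X,\mathcal X'$ of rational fivefolds over $U$, with $h^0=0$, such that:*

*(i) the families are isomorphic over every closed $\mathbb Q$-subscheme $Z\subsetneq U$, reduced or not;*

*(ii) for $t,t'\in U(\mathbb C)$, the manifolds $X_t$ and $X'_{t'}$ are biholomorphic if and only if $t=t'$ and the coordinates of $t$ are algebraically dependent over $\mathbb Q$.*

For $n=1$, therefore, $X_t\simeq X'_t$ if and only if $t$ is an algebraic number.

**Theorem 4.** *There are two holomorphic families of projective rational fivefolds over a disc, with $h^0=0$, which are isomorphic over the punctured disc and over every infinitesimal neighbourhood of $0$, but are not locally equivalent at $0$.*

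In Theorem 5 we deduce that, for smooth projective families, the hypothesis of infinite transcendence degree is necessary as well as sufficient. By contrast, it can be dropped when one of two families over a curve is constant (Proposition 2).

The proofs come from a study of automorphism groups. Theorem 1 realizes every finitely generated subgroup of $\mathrm{PSL}_2(k)^r$ by the automorphisms of a marked rational surface, acting on $r$ rational curves. Theorem 2 couples two such surfaces and realizes recursively enumerable groups. We apply it to a group of translations $x\mapsto x+b(t)$ which does not contain $x\mapsto x+1$, but contains it modulo every non-zero polynomial.

Several ideas are borrowed. Making many involutions biregular at once, because they fix the same curve pointwise, comes from Blanc [Bl]. Restriction of line bundles to an anticanonical cycle is Looijenga's period map [Lo]. Prescribing an action on a rational curve, and cutting the group down by blowing up a product, is the method of Lesieutre [Le]; see [DOYZ] for recent developments. The group theory is due to Higman [Hi] and Mihailova [Mi]. Theorem 4 uses a flop, as suggested for K3 surfaces in [Ki]. We do not know whether the dimension five can be lowered.

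## I. Notations and background

An algebraic *family* is a smooth projective morphism with geometrically connected fibres. By Chow's theorem, biholomorphisms between complex fibres are algebraic. The blow-up of a family along a centre which is smooth over the base is again a family, and its formation commutes with arbitrary base change.

The letter $k$ denotes a finitely generated field of characteristic zero. The group $\mathrm{PSL}_2(k)=\mathrm{SL}_2(k)/\pm1$ acts on $\mathbb P^1$. A point of $\mathbb C^n$ is *generic* if its coordinates are algebraically independent over $\mathbb Q$. A *mark* on a smooth projective variety is a non-empty smooth closed subscheme of dimension at most one, not necessarily connected.

We use three classical results.

**Hilbert's irreducibility theorem** [La, Chapter 9]. *Let $E$ be a finitely generated field of characteristic zero. Let $\Phi\in E[y,z]$ be irreducible and of positive degree in $z$. Then $\Phi(p,z)$ is irreducible in $E[z]$ for infinitely many $p\in\mathbb Z$.*

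**Higman's theorem** [Hi]. *A finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group.*

**Mihailova's lemma** [Mi]. *Let $F$ be a free group of finite rank and $Q$ a finitely presented quotient. The pairs $(u,v)\in F\times F$ with equal images in $Q$ form a finitely generated group.*

## II. Preliminary remarks on rational functions and blow-ups

We first produce rational functions with prescribed jets whose zeros and poles have almost no multiplicative relations.

**Lemma 1.** *Let $G\subset\bar k^*$ be a finitely generated group. Let $c_1,\dots,c_m\in k^*$ be distinct, with $m\geq 1$. Let $u_\infty,u_j\in k^*$ and $u'_j\in k$, and let $d>2m+1$ be prime. There is $f\in k(z)$ of degree $d$ with*
$$f(0)=1,\qquad f(\infty)=u_\infty,\qquad f(c_j)=u_j,\qquad f'(c_j)=u'_j,$$
*whose zeros $z_i$ and poles $z_i'$ satisfy the following condition:*
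$$\prod z_i^{n_i}\prod z_i'^{\,n'_i}\in G\quad\Longrightarrow\quad n_1=\dots=n_d=-n'_1=\dots=-n'_d.$$

In particular, these $2d$ numbers lie outside $G$ and are distinct modulo $G$. Adjoining them to $G$ raises its rank by at least $2d-1$.

*Proof.* Enlarge $G$ so that it contains $-1$ and $u_\infty$. Choose a prime number $\ell$ with no non-trivial power in $G$, and a finite extension $E$ of $k$ containing $G$. Put $\Pi=z\prod(z-c_j)^2$. Let $\Phi_0$ be the polynomial of degree at most $2m$ with the prescribed data at $0,c_1,\dots,c_m$. For $e=d-2m-1$ and integers $p,q$, set
$$\Phi=\Phi_0+\Pi\cdot(u_\infty\ell z^e+p),\qquad \Psi=1+\Pi\cdot(\ell z^e+q).$$
Then $f=\Phi/\Psi$ has the required values and derivatives.

Since $\Phi_0$ is prime to $\Pi$, the polynomial $\Phi$ is irreducible in the variables $(p,z)$. Fix an embedding $\bar k\subset\mathbb C$. If all roots $z_i$ of $\Phi$ have the same modulus, that modulus is $|u_\infty\ell|^{-1/d}$, and this bounds $p$. By Hilbert's theorem we may therefore choose $p$ so that $\Phi$ is irreducible over $E$ and its roots do not all have the same modulus.

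The vectors $(n_i)$ with $\prod z_i^{n_i}\in E$ span a subspace of $\mathbb Q^d$ containing $(1,\dots,1)$. It is stable under the Galois group, which contains a $d$-cycle. As $d$ is prime, this subspace is a line or all of $\mathbb Q^d$. In the second case some $z_1^N$ with $N>0$ lies in $E$. All the $z_i^N$ are then equal, which we have excluded. So only constant vectors $(n_i)$ occur.

Choose $q$ in the same way over the field $E(z_1,\dots,z_d)$, and call $z'_i$ the roots of $\Psi$. In a relation as in the statement, the vector $(n'_i)$ is constant, and hence so is $(n_i)$. Finally $\prod z_i=-1/(u_\infty\ell)$ and $\prod z'_i=-1/\ell$. Thus $\ell^{n_1+n'_1}\in G$ and $n_1+n_1'=0$. This also shows that $\Phi$ and $\Psi$ are coprime. $\square$

Next we turn marks into manifolds. Let $S_1,S_2$ be smooth complex projective rational surfaces with $3\le b_2(S_1)<b_2(S_2)$. Let $c_1,\dots,c_m\in\mathbb P^1$ be distinct points forming a *rigid* set, that is, a set preserved by no non-trivial Möbius transformation. A general set of at least five points is rigid. Given marks $Z_1,\dots,Z_m$ on $S_1\times S_2$, let $X$ be the blow-up of $W=S_1\times S_2\times\mathbb P^1$ along $\bigsqcup Z_j\times\{c_j\}$.

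**Lemma 2.** *Let $X'$ be obtained in the same way from surfaces $S'_1,S'_2$ and marks $Z'_j$, with the same $c_j$ and with $b_2(S'_i)=b_2(S_i)$. Every isomorphism $X\to X'$ is induced by a product $g_1\times g_2\times\mathrm{id}$, where $g_i:S_i\to S'_i$ are isomorphisms and $(g_1\times g_2)(Z_j)=Z'_j$ for all $j$.*

*Proof.* The first step follows [Le]. The non-trivial fibres of $X\to W$ are copies of $\mathbb P^3$ or $\mathbb P^4$. They have no non-constant morphism to a surface or a curve, hence none to $W'$. So the isomorphism and its inverse descend. We obtain an isomorphism $g:W\to W'$ carrying one centre onto the other.

By the Künneth formula, a class in $H^2(W,\mathbb C)$ has square zero exactly when it comes from a class of square zero on one factor. The set of such classes has three irreducible components, of distinct dimensions, spanning the three summands of $H^2(W,\mathbb C)$. Hence $g^*$ respects these summands.

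Pulling back ample classes, we see that each component of $g$ is constant on the fibres of the corresponding projection of $W$. So $g=g_1\times g_2\times g_3$. The map $g_3$ permutes the $c_j$, and is therefore the identity. $\square$

## III. Rational surfaces with prescribed automorphisms

### 1. Elementary transformations

Let $Y$ be the quotient of $\mathbb P^1\times\mathbb P^1$ by $(a,b)\mapsto(-a,-b)$. It is a rational surface with four nodes. The functions $\xi=a^2$ and $\eta=b^2$ define two fibrations of $Y$ with connected fibres. Together they give a double cover $Y\to\mathbb P^1\times\mathbb P^1$, with deck transformation $(a,b)\mapsto(a,-b)$.

For $\theta\neq0$, let $C_\theta\subset Y$ be the image of the curve $b=\theta a$. The function $\xi$ identifies it with $\mathbb P^1$. For $\theta\ne1$, put $D_\theta=C_1\cup C_\theta$. Its two components meet only at the points $\xi=0$ and $\xi=\infty$. Let $D^\circ_\theta$ be the complement of these two points. The involution
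$$\tau(a,b)=(b,a)$$
of $Y$ fixes $D_{-1}$ pointwise.

For an effective divisor $P$ on $D_\theta^\circ$, let $Y_\theta[P]$ be obtained by blowing up the points of $P$ successively on the strict transform of $D_\theta$. We identify this strict transform with $D_\theta$.

Let $\theta,\theta^*\in k\setminus\{0,1\}$. Let $f\in k(z)$ have simple zeros and poles, with $f(0)=1$ and $f(\infty)=\theta/\theta^*$. Define a birational map $\alpha(a,b)=(a,b^*)$ by
$$\frac{b^*-a}{b^*-\theta^*a}=f(a^2)\,\frac{b-a}{b-\theta a}.\tag{1}$$
It commutes with the change of sign, so it descends to $Y$. Put
$$\kappa_\theta(a,b)=\frac{1-\theta}{(b-a)(b-\theta a)}.$$

**Lemma 3.** *(i) The map $\alpha$ induces an isomorphism $Y_\theta[P]\to Y_{\theta^*}[P^*]$. Each of $P$ and $P^*$ consists of one point with $\xi=z$ for every zero or pole $z$ of $f$. The isomorphism sends $C_1$ to $C_1$ and $C_\theta$ to $C_{\theta^*}$, preserving $\xi$.*

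*(ii) Let $o=(a,b)\in(k^*)^2$ lie outside $D_\theta\cup D_{\theta^*}$, and let $c\in k$. For suitable values of $f(a^2)\in k^*$ and $f'(a^2)\in k$, the map $\alpha$ fixes $o$ and has differential*
$$\begin{pmatrix}1&0\\ c&\kappa_\theta(o)/\kappa_{\theta^*}(o)\end{pmatrix}.$$

*Proof.* Write $f$ for $f(a^2)$. Solving (1), we find that $b\mapsto b^*$ is the Möbius transformation with matrix
$$\begin{pmatrix}1-\theta^*f&(\theta^*f-\theta)a\\ (1-f)/a& f-\theta\end{pmatrix}.$$
Its determinant is $(1-\theta)(1-\theta^*)f$, and its entries are regular at $a=0$ and $a=\infty$. So $\alpha$ is an isomorphism away from the fibres over the zeros and poles of $f$.

Over $\xi\neq0,\infty$, use the coordinate $y=(b-a)/(b-\theta a)$ and the similar coordinate on the target. The map becomes $(\xi,y)\mapsto(\xi,f(\xi)y)$. This is the usual elementary transformation, centred at $y=\infty$ over a zero of $f$ and at $y=0$ over a pole. This proves (i).

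The point $o$ is fixed when $f(a^2)=(b-\theta a)/(b-\theta^*a)$. The logarithmic differential of (1) at $o$ is then
$$\kappa_{\theta^*}\,(a\,db^*-b\,da)=\kappa_\theta\,(a\,db-b\,da)+2a\,\frac{f'(a^2)}{f(a^2)}\,da,$$
which gives (ii). $\square$

We call $\alpha$ a transformation *of the first kind* from $\theta$ to $\theta^*$. A transformation *of the second kind* is $\tau\alpha\tau$, where $\alpha$ is of the first kind from $1/\theta$ to $1/\theta^*$. Lemma 3 applies to it with $\eta$ in place of $\xi$ and with upper triangular matrices. The determinant at a fixed point is again $\kappa_\theta/\kappa_{\theta^*}$, because $\kappa_{1/\theta}(b,a)=-\kappa_\theta(a,b)$.

### 2. Construction of involutions

Fix $r\geq1$ and a prime $d>4r+1$. For $1\le j\le r$ put
$$o_j=(2j,-2j-1),\qquad o'_j=\tau(o_j).$$
These $2r$ points have distinct values of $\xi$ and distinct values of $\eta$. They lie on no $C_\theta$ with $\theta>0$ or $\theta=-1$. We use $(a,b)$ as local coordinates at each of them.

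**Lemma 4.** *There are matrices $T_j\in \mathrm{GL}_2(\mathbb Q)$ with the following property. Let $g_1,\dots,g_r\in\mathrm{SL}_2(k)$, and let $G\subset\bar k^*$ be a finitely generated group containing $2$. Then there are a Galois-stable set $P$ of $8d$ points of $D_2^\circ$ and an involution $\sigma$ of $Y_2[P]$, defined over $k$, such that:*

*(i) $\sigma$ fixes $D_2$ pointwise;*

*(ii) $\sigma(o_j)=o'_j$, and the differential of $\sigma$ at $o_j$ is $T_jg_j$;*

*(iii) the numbers $\xi(p)$, for $p\in P$, lie outside $G$, and adjoining them to $G$ raises its rank by at least $8d-1$.*

*Proof.* Put $\theta_0=2$ and $\theta_4=-1$. Choose prime numbers $\theta_1,\theta_2,\theta_3$ that are multiplicatively independent modulo $G$. We construct $h=h_4h_3h_2h_1$, where $h_s$ is a transformation from $\theta_{s-1}$ to $\theta_s$ fixing all $o_j$ and $o'_j$. It is of the first kind for odd $s$ and of the second kind for even $s$.

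At each fixed point $o$, the differential of $h$ is a product of four alternately upper and lower triangular matrices. Their diagonals are imposed, and their other entries are free. Every element of $\mathrm{SL}_2(k)$ is a product of unipotent matrices of types upper, lower, upper, lower. Indeed, the first three suffice when the lower left entry is non-zero, and the fourth reduces to this case. So we can prescribe the four differentials to make their product any matrix of determinant $\kappa_2(o)/\kappa_{-1}(o)$.

Put $\Delta(o)=\mathrm{diag}(1,\kappa_2(o)/\kappa_{-1}(o))$. We require
$$dh(o_j)=\Delta(o_j)g_j,\qquad dh(o'_j)=\Delta(o'_j).$$
By Lemma 3, this follows from interpolation conditions, of the type in Lemma 1, on the functions $f_s$ defining the $h_s$. Choose $f_1,\dots,f_4$ successively by Lemma 1. At each step use the group generated by $G$, all the $\theta_s$, and the zeros and poles already chosen. The final group has rank at least
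$$\operatorname{rk}G+3+4(2d-1)=\operatorname{rk}G+8d-1.$$

Transport the base points of the $h_s$ back to $D_2$, and let $P$ be the resulting divisor. A zero or pole $z$ of $f_s$ gives a point whose $\xi$-coordinate is $z$ times a monomial in $\theta_0,\dots,\theta_{s-1}$. By Lemma 1, these coordinates are distinct and lie outside $G$.

The product of the poles of $f_s$ divided by the product of its zeros is $f_s(\infty)=(\theta_{s-1}/\theta_s)^{\pm1}$. By induction on $s$, the group generated by $G$ and the $\xi(p)$ therefore contains all the zeros, all the poles and all the $\theta_s$. This proves (iii).

By Lemma 3, $h$ induces an isomorphism $Y_2[P]\to Y_{-1}[P^*]$ for some divisor $P^*$, taking $D_2$ to $D_{-1}$. Since $\tau$ fixes $D_{-1}$ pointwise, it lifts to $Y_{-1}[P^*]$. Then $\sigma=h^{-1}\tau h$ satisfies (i) and (ii), with $T_j=\Delta(o'_j)^{-1}\,d\tau\,\Delta(o_j)$. $\square$

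### 3. The automorphism group

Let $(g_{ij})_{1\le j\le r}$, for $0\le i\le N$, be elements of $\mathrm{SL}_2(k)^r$. Apply Lemma 4 to each in turn, taking for $G$ the group generated by $2$ and the $\xi$-coordinates of all points chosen earlier. We obtain disjoint sets $P_0,\dots,P_N$ and involutions $\sigma_0,\dots,\sigma_N$.

Put $P=\bigcup P_i$, $D=D_2$ and $\bar S=Y_2[P]$. Every $\sigma_i$ fixes $D$ pointwise, so it lifts to $\bar S$.

**Proposition 1.** *For every embedding $k\subset\mathbb C$, the automorphisms of $\bar S_{\mathbb C}$ that fix $D$ pointwise form the group generated by $\sigma_0,\dots,\sigma_N$.*

*Proof.* The space $\operatorname{Pic}(\bar S_{\mathbb C})_{\mathbb Q}$ has a basis consisting of the fibre classes $F_\xi,F_\eta$ and the exceptional curves $e_p$. Let $\Lambda$ be the kernel of its restriction map to $\operatorname{Pic}(D)_{\mathbb Q}$. If $g$ fixes $D$ pointwise, then
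$$g^*\lambda-\lambda\in\Lambda\quad\text{for every class }\lambda.\tag{2}$$

*Step 1: the size of $\Lambda$.* The fibre $\xi=1$ meets each component of $D$ at $\xi=1$. The fibre $\eta=1$ meets $C_1$ at $\xi=1$ and $C_2$ at $\xi=1/4$.

Suppose that an integral combination $uF_\xi+vF_\eta+\sum n_pe_p$ is trivial on $D$. The divisor it cuts is then the divisor of a rational function that is invertible at the two crossing points. Compute its degree on $C_1$, and compare on the two components the ratio of its values at the crossing points. This gives
$$u+v+\sum_{p\in C_1}n_p=0,\qquad 2^{2v}\prod_{p\in C_1}\xi(p)^{n_p}=\prod_{p\in C_2}\xi(p)^{n_p}.$$
The class is thus determined by a multiplicative relation among $2$ and the $\xi(p)$. By Lemma 4(iii), these relations form a group of rank at most $N+1$. Hence
$$\dim\Lambda\le N+1,\qquad \Lambda\cap\langle F_\xi,F_\eta\rangle=0.\tag{3}$$

*Step 2: a class with trivial stabilizer.* Put $H=F_\xi+F_\eta$. It is the pull-back of an ample class on $Y$. Suppose that $g$ fixes $D$ pointwise and $g^*H=H$. Then $g$ permutes the $e_p$ and descends to $Y$. By (2) and (3) it fixes $F_\xi$ and $F_\eta$, so it preserves both fibrations.

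Since $g$ fixes $C_1$ pointwise, it preserves the functions $\xi$ and $\eta$. The deck transformation of $(\xi,\eta)$ moves $C_1$. Therefore $g$ is the identity.

*Step 3: a basis of $\Lambda$.* Put $v_i=\sigma_i^*H-H\in\Lambda$. By Step 2, $v_i\ne0$. The classes $H$ and $\sigma_i^*H$ are nef and distinct, with the same positive square. The Hodge index theorem gives $H\cdot v_i>0$.

The number $v_i\cdot e_p=\sigma_i^*H\cdot e_p$ is non-negative. It vanishes for $p\notin P_i$, since $\sigma_i$ then preserves $e_p$. By (3) it is positive for some $p=p_i\in P_i$. So the $v_i$ are linearly independent, and by (3) they form a basis of $\Lambda$.

*Step 4: descent.* Let $g$ fix $D$ pointwise. After multiplying $g$ on the right by a word in the $\sigma_i$, we may assume that the positive integer $g^*H\cdot H$ is minimal. Comparing $g$ with $g\sigma_i$ gives $g^*H\cdot v_i\geq0$.

By (2), $g^*H-H=\sum n_iv_i$. Intersecting with $e_{p_i}$ shows that $n_i\geq0$. Now
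$$0=(g^*H)^2-H^2=\sum_i n_i\,(g^*H+H)\cdot v_i,$$
and every $(g^*H+H)\cdot v_i$ is positive. So all $n_i$ vanish, and $g$ is the identity by Step 2. $\square$

**Theorem 1.** *Let $M\subset\mathrm{PSL}_2(k)^r$ be a finitely generated group. There are a smooth projective geometrically rational surface $S$ over $k$, with $b_2(S)$ as large as we wish, finitely many marks on $S$, and a finitely generated group $\Gamma$ of $k$-automorphisms, such that:*

*(i) for every embedding $k\subset\mathbb C$, the group of automorphisms of $S_{\mathbb C}$ preserving each mark is $\Gamma$;*

*(ii) the marks include curves $C,O_1,\dots,O_r$, each identified with $\mathbb P^1_k$. The group $\Gamma$ fixes $C$ pointwise, and its image in $\prod\operatorname{Aut}(O_j)$ is exactly $M$.*

*Proof.* Take $g_{0j}=1$, and let $(g_{ij})_j$, for $1\le i\le N$, be lifts of generators of $M$. Obtain $S$ from $\bar S$ by resolving the four nodes minimally and blowing up $o_1,\dots,o_r$. Let $O_j=\mathbb P(T_{o_j}Y)$ be the exceptional curves over the $o_j$.

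The marks are the curves $O_j$, the union of the four curves over the nodes, the strict transforms of $C=C_1$ and $C_2$, and three $k$-points on each of these last two curves. The automorphisms preserving each mark correspond to the automorphisms of $\bar S_{\mathbb C}$ fixing $D$ pointwise and fixing each $o_j$.

Every $\sigma_i$ exchanges $o_j$ and $o'_j$. By Proposition 1, the automorphisms in question are therefore the words of even length in the $\sigma_i$. They form the group $\Gamma$ generated by the $\sigma_0\sigma_i$. The differential of $\sigma_0\sigma_i$ at $o_j$ is $T_j^{-1}T_jg_{ij}=g_{ij}$, which proves (ii). Finally, $b_2(S)$ tends to infinity with $d$. $\square$

## IV. Realization of recursively enumerable groups

**Definition.** A subgroup $A\subset\mathrm{PSL}_2(k)$ is *enumerable* if $A=\psi(\tilde A)$, where $\psi$ is a homomorphism from a free group of finite rank to $\mathrm{PSL}_2(k)$, and $\tilde A$ is a recursively enumerable subgroup of that free group.

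Such a group need not be finitely generated, and this is essential in Section V.

**Theorem 2.** *Let $A\subset\mathrm{PSL}_2(k)$ be enumerable. There are surfaces $S_1$ over $\mathbb Q$ and $S_2$ over $k$, with groups $\Gamma_1,\Gamma_2$ as in Theorem 1 and with $3\le b_2(S_1)<b_2(S_2)$, together with finitely many marks on $S_1\times S_2$ and a curve $L\simeq\mathbb P^1_k$ in $S_1\times S_2$, having the following property.*

*For every embedding $k\subset\mathbb C$, the automorphisms $g_1\times g_2$ preserving each mark form one and the same subgroup $\Gamma_A\subset\Gamma_1\times\Gamma_2$. This subgroup preserves $L$, and its image in $\operatorname{Aut}(L)$ is exactly $A$.*

*Proof.* Let $F'$ be the free group in the definition and $F''$ a second copy of it. The amalgam $F'*_{\tilde A}F''$ is finitely generated and recursively presented. By Higman's theorem it embeds in a finitely presented group $Q$.

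Write $Q$ as a quotient of a free group $F$ of finite rank whose basis contains bases of $F'$ and $F''$. By the normal form theorem for amalgams, an element $u\in F'$ equals an element of $F''$ in $Q$ if and only if $u\in\tilde A$.

Embed $F$ in $\mathrm{PSL}_2(\mathbb Z)$ and put
$$M_1=\{(u,v)\in F\times F:\ u=v\text{ in }Q\},$$
$$M_2=\{(u,v,\psi(u)):\ u\in F',\ v\in F''\}.$$
Both groups are finitely generated, the first by Mihailova's lemma. Let $S_1$ and $S_2$ be given by Theorem 1, with curves $C^{(i)}$ and $O^{(i)}_j$, and choose rational points $q_i\in C^{(i)}$.

On $S_1\times S_2$ take the following marks:

- $T\times\{q_2\}$, for every mark $T$ of $S_1$;
- $\{q_1\}\times T$, for every mark $T$ of $S_2$;
- the diagonals of $O^{(1)}_1\times O^{(2)}_1$ and $O^{(1)}_2\times O^{(2)}_2$.

Put $L=\{q_1\}\times O_3^{(2)}$.

A product $g_1\times g_2$ preserves the marks of the first two types exactly when $g_i\in\Gamma_i$. Suppose this is so, and let $g_2$ act by $(u,v,\psi(u))$. The diagonals are preserved exactly when $g_1$ acts by $(u,v)$. For given $u$, such $v$, $g_1$ and $g_2$ exist if and only if $u\in\tilde A$. Hence the image in $\operatorname{Aut}(L)$ is $\psi(\tilde A)=A$. $\square$

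## V. The isomorphism and equivalence problems

### 1. Construction of the families

Let $k_0$ be $\mathbb Q$ or $\mathbb Q(\sqrt{-1})$, let $k=k_0(t_1,\dots,t_n)$, and let $A\subset\mathrm{PSL}_2(k)$ be enumerable. To the marks of Theorem 2 add the $n$ points
$$(t_i,q_2)\in C^{(1)}\times S_2 .$$
They are fixed by $\Gamma_A$. Call the full list $Z_1,\dots,Z_m$.

Choose a non-empty affine open set $U\subset\mathbb A^n_{k_0}$ over which $S_2$ extends to a family $\mathcal S_2$ of rational surfaces, the marks extend to smooth $U$-schemes, and $L$ extends to $\mathbb P^1\times U$. Since $\Gamma_2$ is finitely generated, we can also arrange that all its elements extend over $U$. Thus the whole group $\Gamma_A$ acts over this one open set. It preserves the extended marks, because they are the closures of their generic fibres.

Choose distinct rational numbers $c_1,\dots,c_{m+1}$ forming a rigid set, such that the first $m$ also form a rigid set. Let $\mathcal V\to U$ be the blow-up of $S_1\times\mathcal S_2\times\mathbb P^1$ along the $Z_j\times\{c_j\}$, for $j\le m$. Let $\mathcal L\simeq\mathbb P^1\times U$ be the extension of $L\times\{c_{m+1}\}$ in $\mathcal V$. The group $\Gamma_A$ acts on $\mathcal V$ over $U$, and acts on $\mathcal L$ through $A$.

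**Lemma 5.** *Let $t,t'\in U(\mathbb C)$, and let $E\subset L_t$ and $E'\subset L_{t'}$ be non-empty finite sets. If $\operatorname{Bl}_EV_t\simeq\operatorname{Bl}_{E'}V_{t'}$, then $t=t'$. If $t$ is also generic, every such isomorphism is induced by an element of $\Gamma_A$ taking $E$ to $E'$.*

*Proof.* By Lemma 2, the isomorphism comes from a product $g_1\times g_2$ respecting all marks and taking $E$ to $E'$. The marked surface $S_1$ does not depend on the parameter, so $g_1\in\Gamma_1$. Hence $g_1$ fixes $C^{(1)}$ pointwise, and the added marks give $t=t'$. A generic $t$ defines an embedding $k\subset\mathbb C$, and Theorem 2 applies. $\square$

The same argument shows that $\operatorname{Aut}(V_t)=\Gamma_A$ for generic $t$. This group is countable, so $h^0(V_t)=0$. By semicontinuity we may shrink $U$ so that $h^0(V_t)=0$ for all $t$. Vector fields descend under blow-ups of points, so all the families constructed below have $h^0=0$.

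It remains to choose $A$. Let $\chi:\mathbb Z[t_1,\dots,t_n]\to\mathbb Z/2$ be the sum of the coefficients of the monomials $(t_1\cdots t_n)^{j^2}$, for $j\geq0$. Let $B$ be the kernel of this additive map.

**Lemma 6.** *We have $1\notin B$. However, if $R\in\mathbb Z[t_1,\dots,t_n]$ has an odd coefficient, there is $b\in B$ with $b\equiv1\pmod R$.*

*Proof.* The first statement holds because $\chi(1)=1$. Let $\nu$ be a monomial with odd coefficient in $R$. Choose $j$ with $2j-1>\deg R$, and put $\mu=(t_1\cdots t_n)^{j^2}/\nu$.

In every monomial of $\mu R$, the exponent of $t_1$ is within $\deg R$ of $j^2$. The only square in this range is $j^2$. Hence $\chi(\mu R)=1$, and $b=1-\mu R$ lies in $B$. $\square$

We shall use the groups
$$A_+=\{x\mapsto x+b:\ b\in B\},\qquad A_\pm=\{x\mapsto\pm x+b:\ b\in B\},$$
the second with $k_0=\mathbb Q(\sqrt{-1})$.

The group $A_+$ lies in the subgroup of $\mathrm{PSL}_2(k)$ generated by the maps $x\mapsto t_i^2x$ and the translations by square-free monomials. For $A_\pm$, add the generator $x\mapsto-x$. Given a word in these generators, one can compute the corresponding affine map and test whether it lies in $A_+$ or $A_\pm$. Both groups are therefore enumerable.

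### 2. Algebraic points

*Proof of Theorem 3.* Take $k_0=\mathbb Q$ and $A=A_+$. Let $\mathcal X$ and $\mathcal X'$ be the blow-ups of $\mathcal V$ along the sections $x=0$ and $x=1$ of $\mathcal L$.

Let $Z\subsetneq U$ be a closed subscheme. Its ideal contains a primitive integral polynomial $R$. Choose $b$ as in Lemma 6, and choose $\gamma\in\Gamma_A$ acting on $\mathcal L$ by $x\mapsto x+b$. Over $Z$, the automorphism $\gamma$ takes the section $0$ to the section $1$. It therefore induces an isomorphism $\mathcal X_Z\simeq\mathcal X'_Z$. This proves (i). Every non-generic point lies on such a $Z$, so it also proves the sufficiency in (ii).

Conversely, suppose that $X_t\simeq X'_{t'}$. By Lemma 5, $t=t'$. If $t$ were generic, Lemma 5 would give $b\in B$ with $b(t)=1$, and hence $b=1$. This contradicts Lemma 6. $\square$

*Remark.* The construction spreads out over an open subscheme of $\mathbb A^n_{\mathbb Z[1/2]}$, and the proof of (i) applies there too. So the two families are also isomorphic modulo almost every prime.

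The specialization theorem for Néron–Severi groups thus has no analogue for automorphism groups.

**Corollary 1.** *At every point $t\in U(\overline{\mathbb Q})$, the manifold $X_t$ has an automorphism which is not the specialization of an automorphism of the geometric generic fibre.*

*Proof.* By Lemma 5, the automorphisms of the geometric generic fibre are the elements of $\Gamma_A$ acting trivially on $L$. Let $R\neq0$ be an integral polynomial vanishing at $t$. Then $2R\in B$. An element of $\Gamma_A$ inducing the translation by $2R$ acts on $X_t$, but is non-trivial on $L$.

Distinct elements of $\Gamma_A$ remain distinct on $V_t$. Indeed, since $h^0=0$, the relative automorphism scheme of $\mathcal V$ is unramified over $U$, and it is also separated. $\square$

### 3. Holomorphic families

*Proof of Theorem 4.* Take $n=1$, $k_0=\mathbb Q(\sqrt{-1})$ and $A=A_\pm$. Choose an integer $t_0\in U$ and put $s=t-t_0$. Consider the two sections
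$$p_+=\tfrac12+s,\qquad p_-=\tfrac12-s$$
of $\mathcal L$. Let $\mathcal Y_+$ be obtained from $\mathcal V$ by blowing up $p_+$ and then the strict transform of $p_-$. Define $\mathcal Y_-$ by reversing the order.

The first centre is a relative Cartier divisor on $\mathcal L$. So the inclusion of $\mathcal L$ lifts uniquely to the first blow-up, and the second centre is the image of the other section under this lift. This description shows that $\mathcal Y_\pm$ are smooth families and that their construction commutes with every base change.

For $s\ne0$ the two sections are disjoint, so the families coincide there.

Fix $N\geq1$. By Lemma 6 there is $b\in B$ with $b\equiv1\pmod{s^N}$. An element of $\Gamma_A$ acting on $\mathcal L$ by $x\mapsto b-x$ exchanges $p_+$ and $p_-$ modulo $s^N$. It induces an isomorphism between $\mathcal Y_+$ and $\mathcal Y_-$ over $\mathbb C[s]/(s^N)$.

Suppose now that $\Phi:\mathcal Y_+\to\mathcal Y_-$ is a local equivalence at $s=0$. By Lemma 5, the change of parameter is the identity. For transcendental $t$, the map $\Phi_t$ is induced by an element of $\Gamma_A$ preserving $\{p_+(t),p_-(t)\}$. To exchange these points, it would have to act by $x\mapsto1-x$. This is impossible because $1\notin B$. So it fixes both points.

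Let $\mathcal E_\pm\subset\mathcal Y_\pm$ be the closure of the exceptional divisor lying over the section $p_+$ on $s\neq0$. Transcendental numbers are dense, so $\Phi(\mathcal E_+)=\mathcal E_-$.

In $\mathcal Y_-$ the section $p_+$ is blown up last, so the central fibre of $\mathcal E_-$ is $\mathbb P^4$. In the construction of $\mathcal Y_+$, the second centre meets the first exceptional divisor transversally at one point over $s=0$. Hence $\mathcal E_+$ is the blow-up of a $\mathbb P^4$-bundle at a point of its central fibre. The central fibre of $\mathcal E_+$ is therefore reducible, a contradiction. $\square$

### 4. The ground field

Say that two families over an integral variety $T$ are *generically isomorphic* if they become isomorphic after a dominant étale base change. The relative Isom scheme is locally of finite type. So, in characteristic zero, this holds exactly when the geometric generic fibres are isomorphic.

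**Theorem 5.** *Let $\Omega$ be an algebraically closed field of characteristic zero. The following are equivalent.*

*(i) The transcendence degree of $\Omega$ over $\mathbb Q$ is infinite.*

*(ii) Any two smooth projective families over an integral $\Omega$-variety, with isomorphic fibres at every $\Omega$-point, are generically isomorphic.*

*(iii) Statement (ii) holds for families of rational fivefolds with $h^0=0$ over open subsets of $\mathbb A^1_\Omega$.*

*Proof.* The implication (i) $\Rightarrow$ (ii) is the standard argument, as in [KR]. The families are defined over an algebraically closed subfield of finite transcendence degree. Some $\Omega$-point of the base is generic over that subfield. The Isom scheme then has a point above the generic point.

The implication (ii) $\Rightarrow$ (iii) is clear.

Suppose that $\Omega$ has a finite transcendence basis $u_1,\dots,u_{n-1}$. Restrict the families of Theorem 3 to the line $t\mapsto(u_1,\dots,u_{n-1},t)$. Every $\Omega$-point of this line lies on a hypersurface defined over $\mathbb Q$. So the fibres there are isomorphic by Theorem 3(i).

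An embedding $\overline{\Omega(t)}\subset\mathbb C$ sends the generic point of the line to a generic point of $\mathbb C^n$. By Theorem 3(ii), the geometric generic fibres are not isomorphic. Thus (iii) fails. $\square$

In such an example over a curve, neither family can be constant.

**Proposition 2.** *Let $\Omega$ be any algebraically closed field of characteristic zero. Let $\mathcal X\to T$ be a smooth projective family over an integral curve. If all fibres over $T(\Omega)$ are isomorphic to one variety $X$, then $\mathcal X$ is generically isomorphic to $X\times T$.*

*Proof.* By Theorem 5 we may assume that $\Omega=\bar k$ with $k$ finitely generated. Enlarge $k$ so that the family, a relatively ample bundle $H$, the variety $X$ and generators of its Néron–Severi group are all defined over $k$.

Let $\mathcal R\subset T\times T$ be the set of pairs $(t,t')$ admitting an isomorphism $X_t\to X_{t'}$ that preserves the numerical class of $H$. The graphs of these isomorphisms have a fixed Hilbert polynomial, and numerical triviality is an open and closed condition. So $\mathcal R$ is the image of a scheme of finite type, and is constructible.

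Take $t\in T(\Omega)$, an isomorphism $\phi:X\to X_t$, and $\gamma\in\operatorname{Gal}(\Omega/k)$. The numerical class of $\phi^*H_t$ is Galois invariant. The isomorphism $\phi^\gamma\circ\phi^{-1}$ therefore shows that $(t,\gamma t)\in\mathcal R$.

Galois orbits in $T(\Omega)$ are arbitrarily large, so $\mathcal R$ is not contained in a curve. Hence it contains a dense open set. It then contains the generic point of $\{t\}\times T$ for some $t\in T(\Omega)$, which proves the claim. $\square$

### 5. The Kuranishi space

We end by reading Theorem 4 on the Kuranishi space $K$ of its central fibre $X$. Since $h^0=0$, the foliation of [Me] is trivial. Moreover $K$ is universal, also over non-reduced bases [Wa], so the discrete group $\operatorname{Aut}(X)$ acts on the germ $K$. The failure of local isomorphism comes from this action.

**Corollary 2.** *The formal completion of $K$ has no $\operatorname{Aut}(X)$-equivariant embedding into the formal neighbourhood of the origin in a finite-dimensional linear representation.*

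*Proof.* The two families define arcs $f$ and $g$ in $K$. By Theorem 4, for every $N$ there is $\gamma_N\in\operatorname{Aut}(X)$ with $\gamma_N\circ f\equiv g\pmod{s^N}$.

Given such an embedding, write $f=\sum f_is^i$ and $g=\sum g_is^i$ with vector coefficients. Then $\gamma_Nf_i=g_i$ for $i<N$. Choose $N_0$ so that the $f_i$ with $i<N_0$ span the same space as all the $f_i$. The $\gamma_N$ with $N\geq N_0$ agree on this space. Hence $\gamma_{N_0}\circ f=g$, and the families are locally isomorphic. This contradicts Theorem 4. $\square$

## References

[An] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996).

[Bl] J. Blanc, *On the inertia group of elliptic curves in the Cremona group of the plane*, Michigan Math. J. 56 (2008).

[DOYZ] T.-C. Dinh, K. Oguiso, X. Yu, Q. Zhou, *A rational surface with discrete and non-finitely generated automorphism group*, arXiv:2609.40045.

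[FG] W. Fischer, H. Grauert, *Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten*, Nachr. Akad. Wiss. Göttingen (1965).

[Hi] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London A 262 (1961).

[Ki] T. Kirschner, *On the local isomorphism property for families of K3 surfaces*, arXiv:1810.11395.

[KR] H. Kraft, P. Russell, *Families of group actions, generic isotriviality, and linearization*, Transform. Groups 19 (2014).

[KS] K. Kodaira, D. C. Spencer, *On deformations of complex analytic structures I, II*, Ann. of Math. 67 (1958).

[La] S. Lang, *Fundamentals of Diophantine Geometry*, Springer, 1983.

[Le] J. Lesieutre, *A projective variety with discrete, non-finitely generated automorphism group*, Invent. Math. 212 (2018).

[Li] M.-L. Li, *Local isomorphisms for families of projective non-unruled manifolds*, arXiv:2605.04390.

[Lo] E. Looijenga, *Rational surfaces with an anti-canonical cycle*, Ann. of Math. 114 (1981).

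[Me] L. Meersseman, *Foliated structure of the Kuranishi space and isomorphisms of deformation families of compact complex manifolds*, Ann. Sci. Éc. Norm. Supér. 44 (2011); arXiv:0907.2511.

[Mi] K. A. Mihailova, *The occurrence problem for direct products of groups*, Dokl. Akad. Nauk SSSR 119 (1958).

[MP] D. Maulik, B. Poonen, *Néron–Severi groups under specialization*, Duke Math. J. 161 (2012).

[Po] P. Poczobut, *An algebraic variant of the Fischer–Grauert theorem*, Math. Z. (2023).

[Wa] J. J. Wavrik, *Obstructions to the existence of a space of moduli*, in *Global Analysis*, Univ. Tokyo Press, 1969.

[We] J. Wehler, *Isomorphie von Familien kompakter komplexer Mannigfaltigkeiten*, Math. Ann. 231 (1977).
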